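\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cT}{{\cal T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nb}{\bar n}

\begin{document}

\title{Apparent temperature: exact limits of correlations without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations inside a many-body system change its apparent temperature, and hence the direction in which it exchanges heat. We determine how large this change can be without entanglement. If each subsystem is in a Gibbs state at temperature $T$ and has at most $d$ energy levels, no separable state has an apparent temperature below $T/d$. This holds for any number of subsystems, any degeneracies and any transition amplitudes. We also obtain the limit on the hot side, and both limits are attained at every $T$. Entangled pairs with the same marginals reach zero apparent temperature. For generic fixed amplitudes, the best separable cooling factor tends at low temperature to an integer given by a moment problem. Finally, for large ensembles of two-level atoms we find the maximal heat that can be drawn from a bath over any length of time, and show that the threshold $T/2$ persists.
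\end{abstract}

\maketitle

\subsection*{Introduction}

A recurring problem in quantum thermodynamics is to decide which effects of correlations require entanglement. Correlations \emph{between} two bodies can send heat from the colder to the hotter \cite{Jennings,Micadei}, and a large enough heat exchange can certify entanglement \cite{Jennings,Oliveira}. Correlations \emph{inside} one body matter too. They shift the temperature of a cavity pumped by atomic pairs \cite{Dillenschneider,Dag}, and they underlie super- and subradiance \cite{Gross,Orioli}.

Latune, Sinayskiy and Petruccione \cite{LSP} described effects of the second kind by an apparent temperature, which fixes the direction of the heat flow. They showed that correlations enter it through a single number $c$, whose sign tells whether the ensemble looks hotter or colder. They also noted that their formula treats classical and quantum correlations alike, although the latter can be stronger. Later work gave the condition on $c$ for a reversal of the heat flow, with explicit temperature limits for one family of two-qubit states \cite{Reversal}, and studied the steady states of collectively damped spins \cite{Mitigation}. These works leave open which values of $c$ a general ensemble can take, and which of them need entanglement.

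Here, we replace the sign criterion by an optimal two-sided bound for all separable ensembles. Its cold end is $T/d$, independently of the size of the ensemble, and entangled states go below it. We then refine the bound for given transition amplitudes. For two-level atoms, we extend it from the instantaneous heat flow to the heat exchanged over any time. All proofs are in the Supplemental Material (SM).

\subsection*{Methods}

We set $\hbar=k_B=1$. The ensemble $X$ consists of $N$ finite-dimensional subsystems, not necessarily identical, with free Hamiltonian $\sum_iH_i$. It exchanges quanta of energy $\omega>0$ through the collective ladder operator
\be\label{coll}
A_X=\sum_{i=1}^N A_i\neq0,\qquad [H_i,A_i]=-\omega A_i ,
\ee
where $A_i$ acts on subsystem $i$ and is otherwise arbitrary. We denote by $d\ge2$ the largest number of distinct levels of one subsystem that form a progression of step $\omega$. Thus $d$ is at most the number of distinct levels, $d=2$ for two-level atoms, and $d=2j+1$ for spins $j$.

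The apparent temperature $\cT$ of \cite{LSP} is defined by
\be\label{app}
e^{-\omega/\cT}=\frac{\av{A_X^\dag A_X}}{\av{A_XA_X^\dag}} .
\ee
Under weak coupling to a bath at temperature $T_B$, with spectral density $G$, the heat flow into $X$ is \cite{LSP,Breuer}
\be\label{flow}
\dot Q=\omega G(\omega)\left[e^{-\omega/T_B}\av{A_XA_X^\dag}-\av{A_X^\dag A_X}\right].
\ee

We call a state \emph{locally thermal} if its marginals are the Gibbs states $\gamma_i\propto e^{-H_i/T}$, with $0<T<\infty$. It is \emph{separable} if it is a mixture of product states of the $N$ subsystems. We write
\be
x=e^{-\omega/T},\qquad n(T)=\frac{1}{e^{\omega/T}-1},
\ee
and we set $u=\sum_i\Tr\gamma_iA_iA_i^\dag$ and $c=\sum_{i\ne j}\av{A_i^\dag A_j}$. A locally thermal state has $\av{A_XA_X^\dag}=u+c$ and $\av{A_X^\dag A_X}=xu+c$. Therefore
\be\label{lin}
n(\cT)=n(T)+\frac{c}{(1-x)u},
\ee
and $\dot Q$ has the sign of $n(T_B)-n(\cT)$. The task is to find the range of $c$.

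\subsection*{Results}

A locally thermal state that is diagonal in a product of local orthonormal bases has $\cT=T$. Indeed, each basis must diagonalise $\gamma_i$, so it consists of energy eigenvectors and $c=0$. General separable states can do more, because their product components can carry local coherences.\\

{\bf The reach of separable correlations}.

\emph{Result 1. Every separable, locally thermal state satisfies}
\be\label{window}
n(T/d)\le n(\cT)\le N\,n(T)-(N-1)\,n(T/d),
\ee
\emph{and in particular}
\be\label{floor}
\cT\ge T/d .
\ee
\emph{For every $N\ge2$, $d\ge2$ and $T$, each value in \eqref{window} is attained by a separable, locally thermal state of $N$ uniform ladders, $A_i=\sum_{k=1}^{d-1}\ket{k-1}\bra{k}$.}

The mechanism is as follows. In a product state, subsystem $i$ has a mean amplitude $z_i=\av{A_i}$. The amplitudes can be made to cancel, but the fluctuations around them still radiate. We show in SM Sec.~I that in any decomposition of a Gibbs state the amplitudes account for at most a fraction $1-n(T/d)/n(T)$ of the emission. The remainder cannot be removed by separable correlations.

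The optimal states are simple. Subsystem $i$ is prepared in
\be\label{opt}
\ket{\psi_{\phi+\phi_i}}\propto\sum_{k=0}^{d-1}x^{k/2}e^{ik(\phi+\phi_i)}\ket{k},
\ee
with a common random phase $\phi$. Equal offsets $\phi_i$ give the hot end of \eqref{window}, and $\phi_i=2\pi i/N$ gives the cold end. For identical nondegenerate ladders with nonzero amplitudes, $T/d$ is reached only if the amplitudes have equal moduli.

The bound \eqref{floor} needs no knowledge of the coupling. Any weak-coupling thermal generator built from sums of single-subsystem operators splits into channels of the form \eqref{coll}, by diagonalising its rate matrix at each frequency \cite{Breuer}. Suppose that each subsystem has at most $d$ distinct levels. Then, in any geometry, \emph{a locally thermal ensemble that draws heat from a bath with $T_B\le T/d$ is entangled}. The marginals need not even be exactly thermal: it suffices that every coupled transition has a population ratio of at least $x$ (SM Sec.~I).\\

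{\bf The role of entanglement}.
No such floor exists for general states.

\emph{Result 2. For two uniform ladders of any length, or two spins $j$ with $A_i=J_i^-$, there is at every $T$ a locally thermal state with $\cT=0$.}

These states are mixtures of dark states (SM Sec.~II). For two-level atoms with excitation probability $p=x/(1+x)$, the mixture consists of the singlet with weight $2p$ and the ground state. Such a pair draws heat from a bath at any positive temperature, however hot each atom is.

The two ends of the range therefore behave differently. On the hot side, every locally thermal state obeys $n(\cT)\le Nn(T)$ by the Cauchy--Schwarz inequality, and separable states already give growth proportional to $N$. On the cold side, one entangled pair outperforms separable ensembles of any size.\\

{\bf The role of the transition amplitudes}.
Consider $N\ge2$ identical nondegenerate ladders,
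\be\label{ladder}
A_i=\sum_{k=1}^{d-1}a_k\ket{k-1}\bra{k},\qquad a_k>0 .
\ee
Let $m_0=1$ and $m_k=(a_1\cdots a_k)^2$. We call $(m_0,\dots,m_k)$ a \emph{moment sequence} if $m_l=\int t^l\,d\mu(t)$ for $l\le k$, for some positive measure $\mu$ on $[0,\infty)$. Let $r$ be the largest integer $r\le d$ for which $(m_0,\dots,m_{r-1})$ is a moment sequence.

\emph{Result 3. The infimum $\cT_{\min}$ of $\cT$ over separable, locally thermal states does not depend on $N$, and}
\be\label{integer}
\lim_{T\to0}T/\cT_{\min}=r .
\ee
\emph{The only possible exception is when $r<d$ and $(m_0,\dots,m_r)$ is a limit of moment sequences. In that case all limit points lie in $[r,r+1]$.}

The exceptional amplitudes have measure zero, since their $m_k$ lie on the boundary of a convex cone. Spins $j=\frac12,1,\frac32,2$ give the cooling factors $2,3,3,4$. An oscillator truncated to $d$ levels gives the full factor $d$. Any ladder with $a_2<a_1$ gives only $2$, however long it is (SM Sec.~III).\\

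{\bf Illustrative examples from the literature}.
In \cite{Reversal}, a coherence between $\ket{01}$ and $\ket{10}$ is added to the product Gibbs state of two atoms. Positivity of the state then gives necessary conditions for a reversal of the heat flow. In the arXiv version they read
\begin{align}
\frac{\omega}{T_B}&\ge\frac{\omega}{T}-\ln\frac{1+2e^{\omega/T}}{2+e^{\omega/T}},\label{oldhot}\\
\frac{\omega}{T_B}&\le\frac{2\omega}{T}+\ln\left(1+2e^{-\omega/T}\right).\label{oldcold}
\end{align}
All these states have a positive partial transpose, so they are separable. For $N=d=2$, Result~1 reproduces \eqref{oldhot} and removes the logarithm from \eqref{oldcold}. Result~2 shows that the cold limit disappears once the joint populations are also free to change.

In \cite{Dillenschneider,Dag}, correlated atoms cross a cavity. For short collisions with random phases, and without cavity loss, the photon number relaxes monotonically to the value $n(\cT)$ of the atomic cluster \cite{LSP}. By Result~1, no separable, locally thermal fuel can cool the cavity below $T/d$, whatever the cluster size and the number of collisions. Here $T$ is the temperature of the single-atom marginals. A Carnot cycle that uses this fuel as its cold source, with a hot source at $T_h$, has efficiency at most $1-T/(dT_h)$.\\

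{\bf Applications and Predictions}.
Equation \eqref{flow} concerns one instant. Collective dissipation can entangle a separable ensemble and changes its marginals, so Result~1 cannot simply be applied again at later times. We now show that the threshold nevertheless survives in large ensembles of two-level atoms.

With time in units of the single-atom lifetime, the dynamics is \cite{Gross,LSP}
\be\label{me}
\dot\rho=-i[H',\rho]+(\nb+1){\cal D}[S^-]\rho+\nb\,{\cal D}[S^+]\rho .
\ee
Here $S^\pm=\sum_i\sigma_i^\pm$, $\nb=n(T_B)$ and ${\cal D}[L]\rho=L\rho L^\dag-\frac12\{L^\dag L,\rho\}$. We assume that $H'$ commutes with the total spin and the excitation number, as it does for a Lamb shift and equal dipole--dipole couplings.

Let $Q_N^{\rm all}$ be the supremum of the net heat absorbed between times $0$ and $t$, taken over all $t\ge0$ and all locally thermal initial states. Let $Q_N^{\rm sep}$ be the same supremum restricted to separable initial states.

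\emph{Result 4. For all $T,T_B>0$,}
\begin{align}
\lim_{N\to\infty}Q_N^{\rm sep}&=\omega\max\{0,\ n(T_B)-n(T/2)\},\label{qsep}\\
\lim_{N\to\infty}Q_N^{\rm all}&=\omega\,n(T_B).\label{qall}
\end{align}

The times may depend on $N$ in any way, and the error in \eqref{qsep} vanishes in absolute terms, not merely per atom. The proof must handle mixtures whose components relax at different rates, including inverted components that emit a superradiant burst (SM Sec.~IV).

This suggests a test that needs only the local temperature and an energy balance. For $T_B\le T/2$, a large separable cloud never gains an appreciable amount of energy. A cloud of entangled pairs with the same marginals gains $\omega\,n(T_B)$. This is the thermal energy of one collective mode, so it does not grow with $N$.

\subsection*{Discussion}

The first step of our proof bounds a collective variance by local variances. This is the idea of local uncertainty relations \cite{Hofmann} and of spin-squeezing criteria \cite{Toth,Vitagliano}, which also have versions for the light of multilevel emitters \cite{Rosario}. For $d=2$, Eq.~\eqref{floor} reads $\av{S^+S^-}\ge Np^2$, an elementary inequality of that type. What is new, to our knowledge, is the closed optimal form for all ladders, together with Results~3 and~4. It was known that exactly dark excited states must be entangled when no single-atom dark state is available \cite{Orioli}. Equation \eqref{window} says how dark a separable state can be.

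For oscillator amplitudes $a_k=\sqrt k$, the minimal fluctuation in SM Sec.~III is the nonclassicality of a truncated thermal state, evaluated numerically in \cite{Rogers}. Results~1 and~3 give a lower bound on it and show that it scales as $x^d$.

The heat witnesses of \cite{Jennings,Oliveira} are entropic and allow arbitrary energy-conserving unitaries. Virtual temperatures \cite{Brunner} and the operational temperatures of \cite{Lipka} likewise let the probe address any transition. With that freedom there is no floor. For example, the separable state $(1-p)\ket{00}\bra{00}+p\ket{11}\bra{11}$ appears at zero temperature through the two-body operator $\ket{00}\bra{01}$. The floor \eqref{floor} thus comes from separability and one-body coupling together. It has the same form as the cooling limit of a machine with largest gap $d\omega$ \cite{Clivaz}, although no work source or second bath is involved here.

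Results~1--3 concern the weak-coupling or short-collision regime in which the apparent temperature is defined. Result~4 is asymptotic and restricted to two-level atoms. We have not shown that $Q_N^{\rm sep}$ is exactly zero at finite $N$ when $T_B\le T/2$.

\subsection*{Conclusions}

Separable and entangled correlations enter the apparent temperature through the same term, but they do not have the same reach. Separable correlations can heat an ensemble by an amount that grows with its size, yet they can cool it by at most the factor $d$. Entanglement removes this limit with only two subsystems. The direction of a heat flow, together with the local temperature and the number of levels, is therefore enough to certify entanglement.

\begin{widetext}
\section*{Supplemental Material}

\section{Range of apparent temperatures of separable states}

\emph{One subsystem.} We drop the index $i$. Split the spectrum of $H$ into maximal progressions $\epsilon,\epsilon+\omega,\dots$, and let $\hat k$ equal $k$ on the eigenspace of energy $\epsilon+k\omega$. Then $0\le\hat k\le d-1$ and $[\hat k,A]=-A$. Define
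\be
\Theta=\frac{x^{-\hat k}-1}{x^{1-d}-1},\qquad P=1-\Theta,\qquad \kappa=\frac{1-x^d}{1-x^{d-1}} .
\ee
Both $P$ and $\Theta$ are positive semidefinite. Since $x^{-\hat k}A=xAx^{-\hat k}$,
\be\label{key}
PA+xA\Theta=A+\frac{1-x}{x^{1-d}-1}A=\kappa A .
\ee
Let $B=A^\dag PA+x^2A\Theta A^\dag$. For any complex $w$, Eq.~\eqref{key} gives
\be\label{sos}
0\le(A-w)^\dag P(A-w)+(xA-w)\Theta(xA-w)^\dag=B+|w|^2-\kappa(w^*A+wA^\dag).
\ee
Taking the expectation in any state, with $w=\kappa\av A$, we find
\be\label{amp}
|\av A|^2\le\av B/\kappa^2 .
\ee
The Gibbs state satisfies $\gamma A^\dag=xA^\dag\gamma$, so $\Tr\gamma A^\dag PA=x\Tr\gamma PAA^\dag$. Using \eqref{key} again,
\be
\Tr\gamma B=x\Tr\gamma(PA+xA\Theta)A^\dag=x\kappa\Tr\gamma AA^\dag .
\ee
Hence, for any decomposition of $\gamma$, with an overline denoting the average over its members,
\be\label{roof}
\overline{|\av A|^2}\le\frac x\kappa\Tr\gamma AA^\dag,\qquad\text{where}\quad\frac{x}{\kappa(1-x)}=n(T)-n(T/d).
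\ee

\emph{The ensemble.} Write the state as a mixture of pure product states, and let $z_i=\av{A_i}$ in each member. Then
\be\label{cz}
c=\overline{\Big|\sum_iz_i\Big|^2}-\sum_i\overline{|z_i|^2}.
\ee
The first term lies between $0$ and $N\sum_i\overline{|z_i|^2}$. By \eqref{roof}, $-xu/\kappa\le c\le(N-1)xu/\kappa$. Inserting this in \eqref{lin} proves \eqref{window}.

\emph{Attainability.} For the uniform ladder, $\Tr\gamma AA^\dag=1/\kappa$. The state $\ket{\psi_\phi}$ of \eqref{opt} averages over $\phi$ to $\gamma$, and it has $\av A=e^{i\phi}\sqrt x/\kappa$. It therefore saturates \eqref{roof}. With offsets $\phi_i$,
\be
n(\cT)=n(T/d)+\frac1N\Big|\sum_ie^{{\rm i}\phi_i}\Big|^2\,[n(T)-n(T/d)] .
\ee
For $N\ge2$ the squared modulus takes every value in $[0,N^2]$, so all of \eqref{window} is attained.

Conversely, suppose that ladders of the form \eqref{ladder} reach $T/d$; the phases of the $a_k$ can be absorbed in the basis. Then every member $\psi$ saturates \eqref{sos}, and some member has $w\ne0$. Since $P>0$ on the levels $k\le d-2$ and $\Theta>0$ on the levels $k\ge1$, this member obeys $a_k\psi_k=w\psi_{k-1}$ and $xa_k\psi_{k-1}=w^*\psi_k$ for $1\le k\le d-1$. No component can vanish, so $xa_k^2=|w|^2$ for all $k$.

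\emph{Non-thermal marginals.} Let $F=A^\dag A-x^dAA^\dag-(1-x^d)B/\kappa^2$. By \eqref{amp} and \eqref{cz}, every separable state satisfies
\be
\av{A_X^\dag A_X}-x^d\av{A_XA_X^\dag}\ge\sum_i\av{F_i}.
\ee
Since $F$ commutes with $H$, only the part of the marginal that commutes with $H$ matters. Diagonalise that part in an energy eigenbasis $\ket a$, with populations $\lambda_a$. Then
\be
\av F=\sum_{a,b}|\bra aA\ket b|^2\left\{\Big[1-\frac{1-x^d}{\kappa^2}P_a\Big]\lambda_b-\Big[x^d+\frac{1-x^d}{\kappa^2}x^2\Theta_b\Big]\lambda_a\right\}.
\ee
On a coupled transition $P_a+x\Theta_b=\kappa$, so the second bracket, which is positive, equals $x$ times the first. Thus $\av F\ge0$ whenever $\lambda_b\ge x\lambda_a$ on all coupled transitions. In that case \eqref{flow} gives $\dot Q\le0$ for $T_B\le T/d$.

\section{Locally thermal pairs at zero apparent temperature}

Let $L=d-1$. For $0\le K\le L$, the vectors
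\be
\ket{\Phi_K}=\sum_{k=0}^K\frac{(-1)^k}{\sqrt{m_km_{K-k}}}\ket{k,K-k}
\ee
are annihilated by $A_1+A_2$, because the two contributions to each $\ket{k-1,K-k}$ cancel. Both marginals of $\rho=\sum_Kw_K\ket{\Phi_K}\bra{\Phi_K}$ are diagonal, with entries $m_k^{-1}\sum_{l=0}^{L-k}w_{k+l}/m_l$. We need weights $w_K\ge0$ that make these entries equal to $x^k/Z$, where $Z=\sum_{k=0}^Lx^k$.

Uniform ladders and spins satisfy $a_k=a_{d-k}$, hence $m_km_{L-k}=m_L$. Put $V(t)=\sum_{l=0}^Lt^l/m_l$ and $W(t)=\sum_{l=0}^Lw_{L-l}t^l$. The conditions on the marginals are then equivalent to
\be
W(t)=\frac{x^Lm_L}{Z}\,\frac{V(t/x)}{V(t)}\pmod{t^{L+1}} .
\ee
If $\ln V=\sum_{l\geq1} v_lt^l$, the last ratio is $\exp\sum_lv_l(x^{-l}-1)t^l$. It therefore suffices to show that $v_l\ge0$ for $l\le L$.

For the uniform ladder, $v_l=1/l$ in this range. For a spin, $a_k^2=k(L+1-k)$, which gives $LV'-tV''=V$ modulo $t^L$. The series $g=V'/V=\sum_lg_lt^l$ then obeys $Lg-tg'-tg^2=1$ modulo $t^L$, that is,
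\be
g_0=\frac1L,\qquad (L-l)\,g_l=\sum_{i=0}^{l-1}g_i\,g_{l-1-i}\quad(1\le l\le L-1).
\ee
By induction these coefficients are positive, and so is $v_{l+1}=g_l/(l+1)$. The resulting state has $\av{A_X^\dag A_X}=0$ and $\av{A_XA_X^\dag}=(1-x)u>0$. This proves Result~2.

\section{Low-temperature limit for fixed amplitudes}

Let $e(x)$ be the infimum of $\overline{\av{A^\dag A}-|\av A|^2}$ over pure-state decompositions of $\gamma$. By \eqref{cz}, separable locally thermal states have $\av{A_X^\dag A_X}\ge Ne(x)$. Conversely, given any decomposition, prepare all subsystems in the same member and rotate subsystem $i$ by the phase $2\pi i/N$. This preserves the marginals and makes $\sum_iz_i=0$. Hence
\be
n(\cT_{\min})=\frac{e(x)}{(1-x)\Tr\gamma AA^\dag},
\ee
independently of $N$. The denominator tends to $a_1^2$ as $x\to0$, so we need the order of $e(x)$.

\emph{Upper bound.} Let $\mu$ have the moments $m_0,\dots,m_{r-1}$. We may take it to have finitely many atoms, since any finite list of moments of a positive measure is reproduced by such a measure (Richter's theorem \cite{Schmudgen}). Define the unnormalised vectors
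\be
\ket{\chi_t}=\sum_{k<r}(xt)^{k/2}m_k^{-1/2}\ket k .
\ee
Averaging over phase rotations and over $d\mu(t)/Z$ gives $\sum_{k<r}x^k\ket k\bra k/Z$. We complete the decomposition of $\gamma$ with the states $\ket k$, $k\ge r$, whose total weight is $O(x^r)$. The variance of $A$ in a normalised state $\psi$ is $\min_z\|(A-z)\psi\|^2$, and $\|(A-\sqrt{xt})\chi_t\|^2=(xt)^r/m_{r-1}$. Therefore $e(x)=O(x^r)$.

\emph{Lower bound.} Suppose that $k\le d-1$ and that $(m_0,\dots,m_k)$ is not a limit of moment sequences. We show that $e(x)\ge Cx^k$ with $C>0$.

Separation from the closed convex cone of moment sequences gives a polynomial $\pi(t)=\sum_{l\le k}\pi_lt^l$ that is nonnegative on $[0,\infty)$ and has $\sum_l\pi_lm_l<0$. Adding a small multiple of $\sum_{l\le k}t^l$, we may assume that $\pi(t)\ge\varepsilon\sum_{l\le k}t^l$ with $\varepsilon>0$.

For a unit vector $\psi$, set $z=\av A$, $\zeta=z/\sqrt x$ and $\varphi_l=\sqrt{m_l}\,x^{-l/2}\psi_l$ for $l\le k$. Then
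\be
\varphi_l-\zeta\varphi_{l-1}=\sqrt{m_{l-1}}\,x^{-l/2}(a_l\psi_l-z\psi_{l-1}).
\ee
Let $\xi_l=\varphi_0\zeta^l$ if $|\zeta|\le1$, and $\xi_l=\varphi_k\zeta^{l-k}$ otherwise. Iterating the last identity upwards in the first case and downwards in the second gives
\be
\|\varphi-\xi\|^2\le C_1x^{-k}\|(A-z)\psi\|^2,
\ee
with $C_1$ independent of $x$ and $\psi$. Moreover, $\sum_l\pi_l|\xi_l|^2=|\xi_0|^2\pi(|\zeta|^2)\ge\varepsilon\|\xi\|^2$. With $M=\max_l|\pi_l|$, it follows that
\be
\sum_l\pi_l|\varphi_l|^2\ge\varepsilon\|\xi\|^2-2M\|\xi\|\,\|\varphi-\xi\|-M\|\varphi-\xi\|^2\ge-\Big(M+\frac{M^2}{\varepsilon}\Big)C_1x^{-k}\|(A-z)\psi\|^2 .
\ee
In any decomposition of $\gamma$ we have $\overline{|\varphi_l|^2}=m_l/Z$, with $Z\le d$. The average of the left-hand side is thus at most the negative constant $\sum_l\pi_lm_l/d$. This proves $e(x)\ge Cx^k$.

\emph{Conclusion.} If $r=d$, Result~1 supplies the matching lower bound. If $r<d$ and the case is not exceptional, we take $k=r$. In both cases $\omega/\cT_{\min}=r\omega/T+O(1)$.

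In the exceptional case we show that $e(x)\ge Cx^{r+1}$. For $r+1=d$ this is again Result~1. Otherwise $(m_0,\dots,m_{r+1})$ cannot be a limit of moment sequences. If it were, the approximating measures would have bounded moments of order $r+1$, and a weak limit point would have the moments $m_0,\dots,m_r$, contradicting the definition of $r$. We can therefore take $k=r+1$. This proves Result~3.

\emph{Examples.} Uniform ladders, including spins $\frac12$ and $1$, are represented by a point mass. The truncated oscillator has $m_k=k!$ and $d\mu=e^{-t}dt$. All of these have $r=d$.

Spin $\frac32$ has $m=(1,3,12,36)$. The measure $\frac14\delta_0+\frac34\delta_4$ reproduces the first three entries, and $\pi=t(t-4)^2$ gives $\sum_l\pi_lm_l=-12$. Hence $r=3$.

Spin $2$ has $m=(1,4,24,144,576)$. The measure $\frac13\delta_0+\frac23\delta_6$ reproduces the first four entries, and $\pi=t^2(t-6)^2$ gives $-288$. Hence $r=4$.

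If $a_2<a_1$, then $\pi=(t-m_1)^2$ gives $m_2-m_1^2<0$, and $r=2$. None of these cases is exceptional.

\section{Heat absorbed over an arbitrary time}

Let $J$ be the total spin, $h=N/2-\sum_i\sigma_i^+\sigma_i^-$, and $k=J-h\in\{0,\dots,2J\}$. Then
\be
D:=S^+S^-=J(J+1)-h(h+1)=k(k+2h+1),\qquad S^-S^+=D+2h .
\ee
Under \eqref{me}, the joint distribution of $(J,k)$ evolves as a birth--death chain at fixed $J$ \cite{Gross}. The step $k\to k-1$ has rate $(\nb+1)D$, and the step $k\to k+1$ has rate $\nb(D+2h)$. The stationary law is proportional to $x_B^k$, where $x_B=\nb/(\nb+1)$.

For a given initial $(J,h_0)$, let $Y_t=h_t-h_0=k_0-k_t$ be the net number of emitted quanta, and let $y=\E Y_t$. The absorbed heat is $-\omega\av y$, where the brackets average over the initial distribution of $(J,h_0)$. We use the variables
\be
s=Nt,\qquad\delta=D_0/N,\qquad b=2h_0/N\in[-1,1],\qquad f(b,s)=\int_0^se^{-bv}\,dv .
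\ee
We have $D_t=D_0-(2h_0+1)Y_t-Y_t^2$, and the drift of $Y_t$ is $D_t-2\nb h_t$.

\emph{(a) General bounds.} Run a second chain on $\{k_0,\dots,2J\}$, with the same rates except that it cannot step down from $k_0$, and start it in its stationary law. Let the two chains move independently when they differ and together when they agree, apart from the forbidden step. They never cross, so ${\rm Prob}(Y_t\le-l)\le x_B^l$ for $l\geq1$. The negative part of $Y_t$ therefore has mean at most $\nb$ and a bounded second moment. Also, the drift is at least $-\nb N$. Hence
\be\label{gen}
y\ge-\nb,\qquad y\ge-\nb s .
\ee
In particular, $Q_N^{\rm all}\le\omega\nb$ for every $N$.

\emph{(b) Linear regime.} The drift gives the exact equation
\be
\frac{dy}{ds}=\delta-\nb b-by-\frac{(1+2\nb)y+\E Y_t^2}{N}.
\ee
Fix $\Delta,s_0,\eta>0$. We claim that
\be\label{linreg}
y=(\delta-\nb b)f(b,s)+O(1/N)
\ee
uniformly on the two regions $\{\delta\le\Delta,\ s\le s_0\}$ and $\{\delta\le\Delta,\ b\ge\eta\}$. Since $f$ is bounded on both, it suffices to bound $\E Y_t^2$.

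On the first region, $|Y_t|\le N$ shows that both jump rates are at most $CN(1+|Y_t|)$. Hence $d\,\E Y_t^2/ds\le C'(1+\E Y_t^2)$, and Gronwall's inequality applies. On the second region, $Y_t\le k_0\le D_0/(2h_0+1)\le\Delta/\eta$, and (a) controls the negative part.

\emph{(c) Strong emission.} Let $R\ge\max(1,\nb)$ be an integer with $R\max(0,b+1/N)+R^2/N\le\delta/2$. Then $D\ge D_0/2$ at $Y=0,\dots,R-1$. In a birth--death chain with stationary law $\varpi$, the mean passage time from $k$ to $k-1$ is $\sum_{l\ge k}\varpi_l/\varpi_k$ divided by the downward rate at $k$. Here this is at most $1/D$.

The first time $\tau$ at which $Y=R$ thus has mean at most $2R/D_0$, so ${\rm Prob}(\tau>t)\le2R/(\delta s)$. On $\{\tau\le t\}$ we apply (a) from time $\tau$. On the complement we bound $Y_t$ below by minus its negative part. This gives
\be\label{strong}
y\ge(R-\nb)\Big(1-\frac{2R}{\delta s}\Big)-\nb .
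\ee

\emph{(d) Product states.} Consider a pure product state with excitation probabilities $p_i$, and put $q=\sum_ip_i/N$ and $z=\av{S^-}$. Then $b$ has mean $1-2q$ and variance at most $1/N$. Since $|\av{\sigma_i^-}|^2=p_i(1-p_i)$,
\be
\av\delta=\frac{|z|^2+\sum_ip_i^2}{N}\ge q^2 .
\ee
The operator $\Sigma=S^--z$ is a sum of independent centred terms of norm at most $2$. We have $\|\Sigma\psi\|^2\le N$ and $\|\Sigma^\dag\psi\|^2\le N$. In the expansion of $\|\Sigma^\dag\Sigma\psi\|^2$, only terms in which every index is repeated survive, so this quantity is at most $48N^2$. From $D-|z|^2=z^*\Sigma+z\Sigma^\dag+\Sigma^\dag\Sigma$ we obtain
\be\label{std}
\sqrt{{\rm Var}\,\delta}\le2\sqrt{\av\delta}+7 .
\ee

\emph{(e) A linear minorant.} Note that $n(T/2)=p^2/(1-2p)$. Put $\tilde n=\min\{\nb,n(T/2)\}$, and define $\tilde p\in(0,p]$ by $\tilde p^2/(1-2\tilde p)=\tilde n$. Then
\be
q^2-\tilde n(1-2q)=(q-\tilde p)(q+\tilde p+2\tilde n).
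\ee
The function $(q+\tilde p+2\tilde n)f(1-2q,s)$ is nondecreasing in $q$, and $bf(b,s)=1-e^{-bs}\le1$. Therefore
\be\label{minor}
[q^2-\nb(1-2q)]\,f(1-2q,s)\ \ge\ \ell(q,s):=2(\tilde p+\tilde n)f(1-2\tilde p,s)\,(q-\tilde p)-(\nb-\tilde n).
\ee
The function $\ell$ is bounded and continuous on $[0,1]\times[0,\infty]$. It is affine and nondecreasing in $q$.

\emph{(f) Upper bound.} We claim that $\av y\ge\ell(q,s)-\varepsilon_N$ for all pure product states and all $s$, with $\varepsilon_N\to0$. Suppose not. Then there is a sequence of states and times, with $N\to\infty$, along which $\av y\le\ell-\varepsilon$ for some fixed $\varepsilon>0$. Passing to a subsequence, we may assume that $s\to s_*\in[0,\infty]$, $q\to q_*$ and $\av\delta\to\delta_*\in[q_*^2,\infty]$. By (d), $b\to b_*=1-2q_*$ in probability. There are four cases.

\begin{enumerate}
\item If $s_*=0$, then \eqref{gen} gives $\liminf\av y\ge0\ge\ell(q_*,0)$.

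\item If $s_*>0$ and $\delta_*=\infty$, then $\delta\to\infty$ in probability by \eqref{std}. Equation \eqref{strong}, with $R$ arbitrarily large, and $y\ge-\nb$ give $\av y\to\infty$.

\item If $s_*=\infty$, $\delta_*<\infty$ and $b_*\le0$, then $\delta_*\ge1/4$ and $\av{\delta^2}$ is bounded. By the Paley--Zygmund inequality, $\delta\ge1/10$ with probability bounded away from zero. Since $\max(0,b)\to0$ in probability, \eqref{strong} applies on this event for every fixed $R$, up to a set of vanishing probability. Again $\av y\to\infty$.

\item Otherwise $\delta_*<\infty$, and either $s_*<\infty$ or $b_*>0$. We use \eqref{linreg} on $\{\delta\le\Delta,\ |b-b_*|\le\eta\}$, with $\eta$ small, and $y\ge-\nb$ elsewhere. By \eqref{std}, $\delta$ is uniformly integrable. Letting $N\to\infty$, and then $\eta\to0$ and $\Delta\to\infty$, gives $\liminf\av y\ge(\delta_*-\nb b_*)f(b_*,s_*)$. By \eqref{minor} and $\delta_*\ge q_*^2$, this is at least $\ell(q_*,s_*)$.
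\end{enumerate}

Each case contradicts the choice of the sequence, which proves the claim. A separable, locally thermal state is a mixture of pure product states with $\overline q=p\ge\tilde p$. Averaging the claim gives $\av y\ge-(\nb-\tilde n)-\varepsilon_N$ at all times. This is the upper bound in \eqref{qsep}.

\emph{(g) Attainability.} Consider initial states in which $h_0$ is a sum of independent bounded variables with total mean $N(1-2p)/2$, and for which $\av\delta\to\delta_*$. Since $J\ge h_0\to\infty$ in probability, the stationary mean of $k$ tends to $\nb$. Moreover, $k_0\le N$ always, and $k_0\le\delta/b$ when $b>0$. Hoeffding's inequality then gives $\limsup\av{k_0}\le\delta_*/(1-2p)$. The heat absorbed as $t\to\infty$ is therefore at least
\be
\omega\Big[\nb-\frac{\delta_*}{1-2p}\Big]-o(1).
\ee
The separable state \eqref{opt} with $\phi_i=2\pi i/N$ has $\delta_*=p^2$. Together with the choice $t=0$, this proves \eqref{qsep}. A product of the dark pairs of Sec.~II, with one extra thermal atom if $N$ is odd, has $\delta_*=0$. Together with (a), this proves \eqref{qall}.

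\end{widetext}

\begin{thebibliography}{99}
\bibitem{Jennings} D. Jennings and T. Rudolph, Phys. Rev. E {\bf 81}, 061130 (2010).
\bibitem{Micadei} K. Micadei \emph{et al.}, Nat. Commun. {\bf 10}, 2456 (2019).
\bibitem{Oliveira} A. de Oliveira Junior, J. B. Brask, and P. Lipka-Bartosik, \emph{Heat as a witness of quantum properties}, arXiv:2408.06418.
\bibitem{Dillenschneider} R. Dillenschneider and E. Lutz, \emph{Energetics of quantum correlations}, arXiv:0803.4067.
\bibitem{Dag} C. B. Da\u{g}, W. Niedenzu, F. Ozaydin, \"O. E. M\"ustecapl{\i}o\u{g}lu, and G. Kurizki, \emph{Temperature control in dissipative cavities by entangled dimers}, arXiv:1801.04529.
\bibitem{Gross} M. Gross and S. Haroche, Phys. Rep. {\bf 93}, 301 (1982).
\bibitem{Orioli} A. Pi\~neiro Orioli, J. K. Thompson, and A. M. Rey, \emph{Emergent dark states from superradiant dynamics in multilevel atoms in a cavity}, arXiv:2106.00019.
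\bibitem{LSP} C. L. Latune, I. Sinayskiy, and F. Petruccione, \emph{Apparent temperature: demystifying the relation between quantum coherence, correlations, and heat flows}, arXiv:1803.11495.
\bibitem{Reversal} C. L. Latune, I. Sinayskiy, and F. Petruccione, \emph{Heat flow reversals without reversing the arrow of time: the role of internal quantum coherences and correlations}, arXiv:1907.10615.
\bibitem{Mitigation} C. L. Latune, I. Sinayskiy, and F. Petruccione, \emph{Thermodynamics from indistinguishability: mitigating and amplifying the effects of the bath}, arXiv:1908.10384.
\bibitem{Breuer} H.-P. Breuer and F. Petruccione, \emph{The Theory of Open Quantum Systems} (Oxford University Press, 2002).
\bibitem{Hofmann} H. F. Hofmann and S. Takeuchi, Phys. Rev. A {\bf 68}, 032103 (2003).
\bibitem{Toth} G. T\'oth, C. Knapp, O. G\"uhne, and H. J. Briegel, \emph{Spin squeezing and entanglement}, arXiv:0806.1048.
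\bibitem{Vitagliano} G. Vitagliano \emph{et al.}, \emph{Entanglement and extreme planar spin squeezing}, arXiv:1705.09090.
\bibitem{Rosario} P. Rosario and R. Bachelard, \emph{Detecting multilevel entanglement from light-based entanglement witnesses}, arXiv:2602.08180.
\bibitem{Rogers} S. Rogers, T. Muth, and W. Ge, \emph{Quantifying nonclassicality of mixed Fock states}, arXiv:2406.01717.
\bibitem{Brunner} N. Brunner, N. Linden, S. Popescu, and P. Skrzypczyk, Phys. Rev. E {\bf 85}, 051117 (2012).
\bibitem{Lipka} P. Lipka-Bartosik, M. Perarnau-Llobet, and N. Brunner, Phys. Rev. Lett. {\bf 130}, 040401 (2023).
\bibitem{Clivaz} F. Clivaz \emph{et al.}, Phys. Rev. Lett. {\bf 123}, 170605 (2019).
\bibitem{Schmudgen} K. Schm\"udgen, \emph{The Moment Problem} (Springer, 2017).
\end{thebibliography}

\end{document}
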